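\documentclass[aps,nofootinbib,tightenlines,12pt]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\D}{{\cal D}}
\newcommand{\BR}{{\cal B}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\sgn}{\mathop{\rm sgn}}
\begin{document}

\title{Annihilation-free CP violation in two-body charmless hadronic
$B$ decays in the minimal supergravity model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the minimal supergravity (mSUGRA) model, the supersymmetric corrections to
the usual CP asymmetries of two-body charmless $B$ decays are hidden by the
uncertainty of weak annihilation. We construct a CP asymmetry $\D$ in the
angular distribution of $B^\pm\to\rho^\pm\rho^0$ that avoids this problem. In
the isospin limit, annihilation, QCD penguins, the dominant electroweak
penguins and the nonfactorizable transverse tree amplitude drop out of it to
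all orders in the strong interaction. The leading remaining term is the
conversion of the photon of $b\to d\gamma$ into the $\rho^0$, which is linear
in the Wilson coefficient $C_{7\gamma}$. We derive a sum rule that fixes $|\D|$
from measured rates, without form factors. We find $\re\D=(-1.4\pm0.3)\%$ in
the standard model and $(+0.7\pm0.3)\%$ at an mSUGRA point where $C_{7\gamma}$
has the opposite sign. The errors include an estimate of isospin breaking. In
the SU(3) limit, the same asymmetry of the isospin-$3/2$ amplitude in
$B\to\rho K^*$ is about $+0.4$ in the standard model.
\end{abstract}

\maketitle

A CP asymmetry tests the standard model (SM) only as far as its hadronic
uncertainty can be controlled. For charmless two-body $B$ decays, the QCD
factorization (QCDF) approach \cite{bbns,bn} provides this control at leading
power in $1/m_b$. It does not determine the weak annihilation amplitudes, which
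can be as large as the effects of new physics.

Experiments can now resolve CP violation by polarization, as LHCb has done for
$B^+\to\rho^0K^{*+}$ \cite{lhcb}. The measurements that we will need are the
CP-averaged branching ratios and the longitudinal fraction
\cite{pdg,babar,belle}
\begin{gather}
\BR(B^+\to\rho^+\rho^0)=(24.0\pm1.9)\times10^{-6},\qquad f_L=0.950\pm0.016,
\nonumber\\
\BR(B^+\to\rho^+\gamma)=(13.1^{+2.0\,+1.3}_{-1.9\,-1.2})\times10^{-7}.
\label{data}
\end{gather}

Zou and Xiao \cite{zx} computed the CP asymmetries of $B\to PP$, $PV$ and $VV$
decays in the mSUGRA model, where $P$ and $V$ are light pseudoscalar and vector
mesons. They concluded that the annihilation errors mask the supersymmetric
(SUSY) corrections. For example, reversing the sign of $C_{7\gamma}$ at their
benchmark point moves $A_{CP}(\pi^\pm K^\mp)$ only from
$(4.5^{+8.9}_{-9.4})\%$ to $(3.0^{+5.8}_{-6.1})\%$.

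The work closest to ours is that of Beneke, Rohrer and Yang \cite{bry1,bry2}.
They discovered that $b\to s\gamma$ or $d\gamma$, followed by the conversion of
the photon into a neutral vector meson, gives a power-enhanced transverse
amplitude. They related its size in $B\to\rho K^*$ to $\BR(B\to K^*\gamma)$, and
proposed to probe it through ratios of transverse rates. The effect is also
contained in their numerical results for the other $VV$ modes, including
$\rho^-\rho^0$. Those ratios and the usual polarization asymmetries, however,
depend on transverse penguin or tree amplitudes, which they showed do not
factorize.

Two recent analyses leave the conversion out. The perturbative QCD calculation
of Ref.~\cite{chai} finds the same CP-odd phase for all three polarizations of
$B^+\to\rho^+\rho^0$. The symmetry fits of Ref.~\cite{bbjlr} keep only
four-quark operators and relate electroweak penguins to trees in each
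polarization. In both, the asymmetry studied below essentially vanishes. Here we
show that it does not vanish, that neither annihilation nor the transverse tree
amplitude is needed to predict it, and that its size follows from
Eq.~(\ref{data}).

As in Ref.~\cite{zx}, we take the mSUGRA parameters to be real and keep the SM
operator basis. The SUSY corrections then mainly change $C_{7\gamma}$ and
$C_{8g}$. The two points of Ref.~\cite{zx} are as follows, with masses in GeV
and $R_7=C_{7\gamma}/C_{7\gamma}^{SM}$ at the scale $m_b$.
\begin{center}
\begin{tabular}{c|ccccc|c}\hline\hline
Case&\ $m_0$\ &\ $m_{1/2}$\ &\ $A_0$\ &\ $\tan\beta$\ &\ $\sgn\mu$\ &$R_7$\\ \hline
A&300&300&0&2&$-$&$1.10$\\
B&369&150&$-400$&40&$+$&$-0.93$\\ \hline\hline
\end{tabular}
\end{center}
Such light spectra are now excluded by direct searches, and the sign of Case B
is disfavored by $B\to X_s\ell^+\ell^-$ \cite{ghm}. We keep the two points for
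comparison. The derivation holds for any real Wilson coefficients.

We use the operators of Ref.~\cite{bbns} and $\lambda_p=V_{pb}V_{pd}^*$.
Eliminating $\lambda_c$ by unitarity gives
${\cal H}_{\rm eff}=\lambda_uH_u+\lambda_tH_t$, with
\begin{align}
H_u&=\frac{G_F}{\sqrt2}\big[C_1(Q_1^u-Q_1^c)+C_2(Q_2^u-Q_2^c)\big],\nonumber\\
H_t&=-\frac{G_F}{\sqrt2}\Big[C_1Q_1^c+C_2Q_2^c+\sum_{i=3}^{10}C_iQ_i
+C_{7\gamma}Q_{7\gamma}+C_{8g}Q_{8g}\Big].
\end{align}

Consider first the $B\to PP$ and $PV$ modes. There $C_{8g}$ acts mainly through
the penguin amplitude $\alpha_4^p$. This occurs only in the sum
$\alpha_4^p+\beta_3^p$ with the penguin annihilation amplitude \cite{bn}, so
the SUSY shift can be traded for a change of $\beta_3^p$. We should therefore
look for a channel in which a symmetry forbids annihilation.

An annihilation amplitude produces the final state from at most one light
quark--antiquark pair. For $B_{u,d}$ decays it thus has isospin $I\le1$ in
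$b\to d$ transitions and $I=1/2$ in $b\to s$ transitions. Every strange
two-meson state has an $I=1/2$ component. A nonstrange state of definite meson
charges is pure $I=2$ only if it consists of two isovectors, is charged, and is
symmetric in isospin. So isospin protects just two channels, $\pi^\pm\pi^0$ and
$\rho^\pm\rho^0$, and no $PV$ channel. The first has a single amplitude, whose
phase is unobservable. The second has three, and their relative phases can be
measured.

We therefore turn to $B\to VV$ and first define the observable. Let $\theta_1$
and $\theta_2$ be the helicity angles of one pion from the $\rho^\pm$ and one
from the $\rho^0$. Let $\varphi=\varphi_2-\varphi_1$ be the difference of their
azimuths about the flight direction of the $\rho^0$. Write $c_i=\cos\theta_i$
and $s_i=\sin\theta_i$, and let $z_\pm$ be the helicity $\pm1$ amplitudes divided
by the longitudinal one. In the conventions of Ref.~\cite{bry2}, for either
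charge,
\begin{equation}
\frac1\Gamma\frac{d\Gamma}{dc_1dc_2d\varphi}=\frac{9f_L}{8\pi}
\Big|c_1c_2-\tfrac12s_1s_2\big(z_+e^{i\varphi}+z_-e^{-i\varphi}\big)\Big|^2 .
\label{ang}
\end{equation}
Only the longitudinal--transverse interference is odd in $c_1$ and $c_2$. Using
$\int_{-1}^1|c|s\,dc=2/3$, we obtain
\begin{equation}
\zeta\equiv z_-+z_+^*=-\frac2{f_L}\big\langle\sgn(c_1c_2)\,e^{i\varphi}\big\rangle .
\label{moment}
\end{equation}
From now on, barred quantities refer to $B^-$ and unbarred ones to $B^+$. CP
exchanges the charges and reverses the helicities, so
\begin{equation}
\D\equiv\frac{\bar\zeta-\zeta^*}{2i}=D_--D_+^*,\qquad
D_h\equiv\frac{\bar z_h-z_{-h}}{2i},
\label{def}
\end{equation}
vanishes if CP is conserved. Equation~(\ref{moment}) determines $\D$ with no
discrete ambiguity and no time measurement. Its real part is essentially a
triple-product asymmetry \cite{tp}. Indeed, summing over both charges,
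Eq.~(\ref{ang}) gives
\begin{equation}
A_T\equiv\big\langle\sgn(c_1c_2\sin\varphi)\big\rangle
\simeq-\frac2\pi f_L\re\D ,
\label{at}
\end{equation}
where we have neglected the small difference between the $B^+$ and $B^-$ values
of $f_L$ and of the rate.

We now show what cancels in $\D$. We use the known relation between electroweak
penguin and tree operators \cite{ewp}, in the following form. Writing the quark
charges as $e_q=-\frac13+\delta_{qu}+\delta_{qc}$ and applying a Fierz
transformation, one has
\begin{equation}
Q_9=\tfrac32(Q_2^u+Q_2^c)-\tfrac12Q_3,\qquad
Q_{10}=\tfrac32(Q_1^u+Q_1^c)-\tfrac12Q_4 .
\end{equation}
Define
\begin{equation}
\kappa=-\frac32\,\frac{C_9+C_{10}}{C_1+C_2}\simeq0.0135 .
\end{equation}
In $H_t-\kappa H_u$ the coefficients of $Q_1^u$ and $Q_2^u$ are proportional to
$\frac32C_{10}+\kappa C_1$ and $\frac32C_9+\kappa C_2$, whose sum is zero. Only
$Q_1^u-Q_2^u$ survives. This operator creates its $ud$ pair with $I=0$, and so
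has $\Delta I=1/2$. The same is true of $Q_{1,2}^c$, $Q_{3,\dots,6}$ and
$Q_{8g}$. Hence
\begin{equation}
H_t-\kappa H_u=H_{\Delta I=1/2}
-\frac{G_F}{\sqrt2}\big[C_{7\gamma}Q_{7\gamma}+C_7Q_7+C_8Q_8\big].
\label{op}
\end{equation}
Here $Q_{7,8}$ are the $(V-A)(V+A)$ electroweak penguin operators, whose
coefficients are very small.

Let $T_h$ and $N_h$ be the full $B^-\to\rho^-\rho^0$ matrix elements of $H_u$
and $H_t-\kappa H_u$, normalized so that squared amplitudes are branching
ratios. Since QCD and QED conserve CP, the $B^-$ and $B^+$ amplitudes are
\begin{equation}
\bar{\cal A}_h=\lambda T_h+\lambda_tN_h,\qquad
{\cal A}_{-h}=\lambda^*T_h+\lambda_t^*N_h,\qquad
\lambda=\lambda_u+\kappa\lambda_t .
\end{equation}
Put $\xi=\lambda_t/\lambda=|\xi|e^{i\psi}$, $t_h=T_h/T_0$ and $n_h=N_h/T_0$.
Then $\bar z_h=(t_h+\xi n_h)/(1+\xi n_0)$, and $z_{-h}$ is the same expression
with $\xi\to\xi^*$. Subtracting the two gives the exact identity
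\begin{equation}
D_h=\im\xi\;\frac{n_h-t_hn_0}{(1+\xi n_0)(1+\xi^*n_0)} .
\label{exact}
\end{equation}

A $J=0$ state of two $\rho$ mesons with equal helicities is symmetric under
their exchange. By Bose statistics, $\rho^-\rho^0$ then has $I=2$ for every $h$,
and $H_{\Delta I=1/2}$ cannot reach it from a $B$ meson. Thus, in the isospin
limit, $N_h$ contains no annihilation, no QCD or charm penguin, no $Q_{8g}$ and
no $Q_{9,10}$. If photon exchange and $Q_{7,8}$ are also dropped, then $N_h=0$
and $\D=0$, whatever the sizes and phases of the $T_h$. No factorization or
heavy-quark expansion has been used so far.

Among the terms just dropped, one is enhanced by $m_B^2/m_\rho^2$ over the
others. It is the conversion amplitude $G_-$ of Ref.~\cite{bry1}, which has
negative helicity. We write $N_h=G_-\delta_{h,-}+E_h$ and estimate the
remainders $E_h$ below. Up to the denominator in Eq.~(\ref{exact}), which
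differs from one by less than a percent, we get
\begin{equation}
\D=\im\xi\;\frac{G_-}{T_0}+\delta\D,\qquad
\delta\D=\im\xi\left[\frac{E_--t_-E_0}{T_0}
-\Big(\frac{E_+-t_+E_0}{T_0}\Big)^{\!*}\right].
\label{main}
\end{equation}
The transverse tree amplitudes are absent from the leading term. This is the
advantage of $\D$ over the usual observables. To first order, the CP-odd
relative phase of the transverse amplitude is $\re(D_-/t_-)$, and its rate
asymmetry is $-2\im(D_-/t_-)$. Both involve $t_-$, which does not factorize even
at leading power \cite{bry2}.

To find $G_-$, contract the photon of $Q_{7\gamma}$ with the electromagnetic
current $j^\mu$. This adds to $H_t$ the term
\begin{equation}
-\frac{G_F}{\sqrt2}\,\frac{\alpha_e}{\pi}\,C_{7\gamma}\,\frac{m_b}{q^2}\,
\big[\bar d\,i\sigma_{\mu\nu}q^\nu(1+\gamma_5)b\big]\,j^\mu ,
\end{equation}
where $q$ is the momentum of the $\rho^0$. The current creates the $\rho^0$ with
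strength $f_\rho m_\rho/\sqrt2$, and the bracket gives the tensor form factor
$T_1^{B\to\rho}$. The resulting amplitude, which is that of Ref.~\cite{bry1},
and the longitudinal tree amplitude \cite{bry2} are
\begin{equation}
G_-=K\,\frac{2\alpha_e}{\pi}\,\frac{m_b}{m_\rho}\,T_1^{B\to\rho}\,a_7^c,\qquad
T_0=K\,A_0^{B\to\rho}\,(\alpha_1+\alpha_2),
\end{equation}
with a common factor $K\propto iG_Fm_B^2f_\rho/2$. The QCD corrections are those
of $B\to\rho\gamma$ \cite{bry1}. We have included them by replacing
$C_{7\gamma}$ with the coefficient $a_7^c=C_{7\gamma}+O(\alpha_s)$ of
Ref.~\cite{bb}. Therefore
\begin{equation}
\D=\frac{2\alpha_e}{\pi}\,\frac{m_b}{m_\rho}\,
\frac{T_1^{B\to\rho}}{A_0^{B\to\rho}}\,
\frac{a_7^c}{\alpha_1+\alpha_2}\,\im\xi+\delta\D .
\label{pred}
\end{equation}
The leading term contains only quantities that factorize.

With $\lambda_u/\lambda_t\simeq0.42\,e^{-i(\beta+\gamma)}$ and
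$\beta+\gamma\simeq88^\circ$, we have $\im\xi\simeq2.4$ and
$|\cos\psi|\lesssim0.1$. At next-to-leading order,
$\alpha_1+\alpha_2=1.17-0.06i$ \cite{bbk} and, in the SM,
$a_7^c=-0.407-0.026i$ \cite{bb}. (The latter value is for $K^*\gamma$. The one
for $\rho\gamma$ differs only in a small spectator term.) So $\D$ lies about
$7^\circ$ from the negative real axis. We allow $\pm10^\circ$ for power
corrections to this phase, in line with the ranges in Ref.~\cite{bry2}. The
form factor ratio $T_1/A_0\simeq0.76$ \cite{bsz} gives $|\D|\simeq0.016$.

The form factors can in fact be eliminated. Let $U$ and $R$ be the
$B^-\to\rho^-\gamma$ matrix elements of $H_u$ and $H_t-\kappa H_u$. The
amplitude $G_-$ is $R$ multiplied by the photon propagator and the
$\gamma$--$\rho^0$ coupling, that is, by $ef_\rho/(\sqrt2m_\rho)$. Up to
$O(m_\rho^2/m_B^2)$, therefore,
\begin{equation}
|G_-|^2=p_\gamma|R|^2,\qquad
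p_\gamma=\frac{2\pi\alpha_ef_\rho^2}{m_\rho^2}
=\frac{3\,\Gamma(\rho^0\to e^+e^-)}{\alpha_em_\rho}=3.73\times10^{-3},
\end{equation}
where $\Gamma(\rho^0\to e^+e^-)=7.04$ keV \cite{pdg}. The longitudinal branching
ratio is $\BR_L=f_L\BR(\rho^+\rho^0)=|\lambda T_0|^2$. The leading term of
Eq.~(\ref{main}) thus obeys
\begin{equation}
|\D|^2\,\BR_L=p_\gamma\,|\lambda_tR|^2\sin^2\psi .
\label{step}
\end{equation}
With $w=U/(|\xi|R)$, the $B^\mp\to\rho^\mp\gamma$ branching ratios are
$|\lambda_tR|^2|1+we^{\mp i\psi}|^2$. Their average is
$|\lambda_tR|^2(\sin^2\psi+|w+\cos\psi|^2)$. Dividing Eq.~(\ref{step}) by it, we
arrive at the sum rule
\begin{equation}
|\D|^2=\frac{3\,\Gamma(\rho^0\to e^+e^-)}{\alpha_em_\rho}\,
\frac{\BR(B^+\to\rho^+\gamma)}{f_L\,\BR(B^+\to\rho^+\rho^0)}\,
\left[1+\frac{|w+\cos\psi|^2}{\sin^2\psi}\right]^{-1}.
\label{sumrule}
\end{equation}

The tree annihilation and the up-quark loop of the radiative decay enter only
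through $w$. Omitting the last factor gives an upper bound that is valid for
every $w$. Because $\psi$ is close to $90^\circ$, this bound is saturated up to
second order in small quantities. Annihilation is estimated to be $30\%$ of the
radiative amplitude before the CKM factor $1/|\xi|$ is applied \cite{bb}, so
$|w|\simeq0.13$. Even for $|w|=0.25$, $|\D|$ is within $6\%$ of the bound. The
data in Eq.~(\ref{data}) put the bound at $(1.46\pm0.14)\%$, in agreement with
Eq.~(\ref{pred}).

Since the $\rho$ is broad, two points about the definition of the amplitudes
matter at this accuracy. First, dipions of unequal masses can have $I=1$
\cite{flnq}. That component is odd under the exchange of the two masses, so it
vanishes at the double pole, where we define $z_h$. It has to be fitted as a
separate term.

Second, $\rho$--$\omega$ mixing feeds in the penguin amplitude of
$B\to\rho\omega$ \cite{gz}, and the near degeneracy of the two mesons enhances
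this effect. Let the vectors $a$ and $b$ hold the production and $\pi\pi$ decay
amplitudes of the isospin eigenstates $(\rho^0,\omega)$, and let $M^2$ be their
complex mass matrix. Near the resonances the amplitude is $a^T(s-M^2)^{-1}b$.
It behaves as $a^Tb/s$ at large $s$, so its two residues add up to
\begin{equation}
a_\rho b_\rho+a_\omega b_\omega ,
\end{equation}
independently of $M^2$. We therefore define each helicity amplitude by the sum
of the $\rho$ and $\omega$ residues. The enhanced mixing then cancels, and only
ordinary isospin breaking, such as $b_\omega/b_\rho$, is left.

It remains to assess $\delta\D$. The following figures are estimates, not
rigorous bounds. They use $|G_-/T_0|\simeq0.006$ and
$|t_-|\simeq\sqrt{(1-f_L)/f_L}=0.23$, and are relative to the SM value of $\D$.

(a) For longitudinal polarization the photon pole cancels, so the conversion
contributes $|t_-E_0/G_-|\simeq m_\rho^2/m_B^2=2\%$. The positive-helicity
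matrix element of $Q_{7\gamma}$ vanishes at $q^2=0$, and that of the quark loops
is estimated to be small \cite{bjz}. The step from $q^2=0$ to $m_\rho^2$ is also
of order $m_\rho^2/m_B^2$. We allow $5\%$ for these terms together.

(b) One has $(|C_7|+|C_8|)/|C_9+C_{10}|\simeq0.07$ \cite{bbns}. If the matrix
elements of $Q_{7,8}$ do not exceed those of $Q_{9,10}$, then
$|E_h|\le0.07\kappa|T_h|$. The correction is then at most
$2\times0.07\kappa\,|t_-T_0/G_-|\simeq7\%$.

(c) Let isospin breaking turn a fraction $\epsilon$ of the penguin amplitude
$P_h$ into $I=2$, so that $E_h=\epsilon P_h/\sqrt2$. We take $P_h$, with its
annihilation part, from $B^+\to\rho^+K^{*0}$:
\begin{equation}
|\lambda_tE_h|^2\simeq\tfrac12\epsilon^2\,|V_{td}/V_{ts}|^2\,
\BR_h(B^+\to\rho^+K^{*0}).
\end{equation}
This mode has $\BR=9.2\times10^{-6}$ and $f_L\simeq0.5$, and
$|V_{td}/V_{ts}|\simeq0.21$ \cite{pdg}. Since
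$|\lambda_tG_-|^2\simeq4.9\times10^{-9}$, we find
$|E_{0,-}/G_-|\simeq4.5\epsilon$. The correction is about $6\epsilon$, or $12\%$
for $\epsilon=2\%$. So annihilation returns only multiplied by isospin breaking,
and inside an amplitude whose size is measured.

We add these errors in quadrature with those from $w$ and from the phase. The SM
prediction is
\begin{equation}
\re\D=(-1.4\pm0.1_{\rm exp}\pm0.2_{\rm th})\% .
\label{sm}
\end{equation}
In the mSUGRA model, at fixed hadronic inputs, Eq.~(\ref{pred}) rescales this
result by the ratio of the coefficients $a_7^c$. From the formulas of
Ref.~\cite{bb},
\begin{equation}
\re a_7^c\simeq-0.407-0.311\,(R_7-1)+0.07\,\delta C_{8g},
\end{equation}
where $\delta C_{8g}$ is the SUSY shift of $C_{8g}$. The results are listed in
Table~\ref{res}. For Case B the error also covers $|\delta C_{8g}|\le0.5$. The
$O(\alpha_s)$ terms do not change sign with $C_{7\gamma}$, which is why Case B
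is not the mirror image of the SM. A reversed-sign point adjusted to reproduce
$\BR(B\to\rho\gamma)$ would give $+1.4\%$, by Eq.~(\ref{sumrule}).

\begin{table}[h]
\caption{The CP asymmetries of $B^\pm\to\rho^\pm\rho^0$ defined in
Eqs.~(\ref{def}) and (\ref{at}), in the SM and the mSUGRA model.}\label{res}
\begin{center}
\begin{tabular}{l|c|c|c}\hline\hline
&SM&Case A&Case B\\ \hline
$\re a_7^c$&$-0.41$&$-0.44$&$+0.19$\\
$\re\D$ (\%)&\ $-1.4\pm0.3$\ &\ $-1.5\pm0.3$\ &\ $+0.7\pm0.3$\ \\
$A_T$ (\%)&$+0.8\pm0.2$&$+0.9\pm0.2$&$-0.4\pm0.2$\\ \hline\hline
\end{tabular}
\end{center}
\end{table}

The shift in Case B is about seven times the error of the SM prediction. For
$A_{CP}(\pi^\pm K^\mp)$ in Ref.~\cite{zx} it was one sixth of that error. Case A
remains indistinguishable from the SM.

The measurement needs a large sample. Since
$\langle\sin^2\varphi\rangle\simeq1/2$, Eq.~(\ref{moment}) determines $\re\D$
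from $N$ signal events with an error $\sqrt2/(f_L\sqrt N)$. Without background,
separating Case B from the SM by three statistical standard deviations takes
$5\times10^4$ events. Separating the SM value from zero takes $10^5$. The BaBar
yield \cite{babar}, scaled to $50~{\rm ab}^{-1}$, is a little over $10^5$ events.
Backgrounds and the fit to the line shapes will increase the numbers needed.

Finally, the effect is much larger in $b\to s$ transitions, at the price of
using flavor SU(3). In the phase convention of Ref.~\cite{bn}, the $I=3/2$
amplitude
\begin{equation}
X_h=\sqrt2\,\bar{\cal A}_h(\rho^0K^{*-})-\bar{\cal A}_h(\rho^-\bar K^{*0})
=\bar{\cal A}_h(\rho^+K^{*-})+\sqrt2\,\bar{\cal A}_h(\rho^0\bar K^{*0})
\label{quad}
\end{equation}
is free of annihilation by isospin alone. It can be reconstructed as follows.
The rate and amplitude analysis of each mode give the pair
$(\bar{\cal A}_0,\bar{\cal A}_-)$ up to a phase factor. Equation~(\ref{quad})
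for $h=0,-$ expresses the two $\bar B^0$ factors linearly through the two $B^-$
factors. Requiring unit moduli gives two linear equations for the cosine and
sine of the relative phase of the $B^-$ modes, and these generically fix it.

For $b\to s$, the $\Delta I=1$ part of $Q_1^u-Q_2^u$ belongs to an SU(3) sextet.
The Bose-symmetric $I=3/2$ state belongs to the ${\bf 27}$, which a sextet cannot
reach from a triplet \cite{ewp}. In the SU(3) limit, Eqs.~(\ref{exact}) and
(\ref{main}) therefore hold for the asymmetry $\D_{3/2}$ built from $X_h$, with
\begin{equation}
1/\xi_s=\kappa-0.0204\,e^{-i\gamma},\qquad \im\xi_s\simeq-50
\quad(\gamma=65^\circ).
\end{equation}
The $\lambda_u$ term of the radiative decay is now CKM suppressed. Taking the
factor $\sqrt2$ in Eq.~(\ref{quad}) into account, Eq.~(\ref{step}) becomes
\begin{equation}
|\D_{3/2}|^2\,|X_0|^2=2p_\gamma\sin^2\psi_s\;\BR(B\to K^*\gamma).
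\end{equation}
SU(3) also gives $|X_0|^2=2|\lambda^{(s)}/\lambda^{(d)}|^2\BR_L$, with
$|\lambda^{(s)}/\lambda^{(d)}|\simeq0.215$. For
$\BR(B\to K^*\gamma)=4.1\times10^{-5}$ \cite{kstg}, we obtain
$\re\D_{3/2}\simeq+0.37$ in the SM and $-0.17$ in Case B. We have not computed
the SU(3) corrections to these two numbers. If the sextet supplies a fraction
$\eta_h$ of $T_h$, it adds about $-2\kappa\eta_hT_h$ to $N_h$, which changes
$\D_{3/2}$ by a relative amount of order $\eta_h$. An asymmetry of this size
should not be set to zero in symmetry fits to $B\to VV$ data. We have not
examined how it affects the tension reported in Ref.~\cite{bbjlr}.

In conclusion, weak annihilation does not hide the mSUGRA corrections in every
CP asymmetry of two-body charmless $B$ decays. In the isospin limit it cancels
exactly from the asymmetry $\D$ of $B^\pm\to\rho^\pm\rho^0$, and the leading
term of $\D$ is also independent of the transverse tree amplitude. The sum rule
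(\ref{sumrule}) fixes the size of $\D$ from measured rates, and its sign is that
of the effective $b\to d\gamma$ dipole coefficient. The estimated theoretical
error, about $15\%$, is small enough to separate a reversed sign of
$C_{7\gamma}$ from the SM. It is not small enough to resolve a $10\%$ shift of
$C_{7\gamma}$, and $\D$ has little sensitivity to $C_{8g}$. For the sign test,
the limitation is now the size of the data sample.

\begin{thebibliography}{99}
\bibitem{bbns} M.~Beneke, G.~Buchalla, M.~Neubert and C.~T.~Sachrajda,
Nucl. Phys. B {\bf 606}, 245 (2001).
\bibitem{bn} M.~Beneke and M.~Neubert, Nucl. Phys. B {\bf 675}, 333 (2003).
\bibitem{lhcb} R.~Aaij {\it et al.} (LHCb), Phys. Rev. Lett. {\bf 136}, 021803
(2026).
\bibitem{pdg} S.~Navas {\it et al.} (Particle Data Group), Phys. Rev. D
{\bf 110}, 030001 (2024).
\bibitem{babar} B.~Aubert {\it et al.} (BaBar), Phys. Rev. Lett. {\bf 102},
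141802 (2009).
\bibitem{belle} I.~Adachi {\it et al.} (Belle and Belle II), Phys. Rev. D
{\bf 111}, L071103 (2025).
\bibitem{zx} W.~Zou and Z.~Xiao, hep-ph/0601115.
\bibitem{bry1} M.~Beneke, J.~Rohrer and D.~Yang, Phys. Rev. Lett. {\bf 96},
141801 (2006), hep-ph/0512258.
\bibitem{bry2} M.~Beneke, J.~Rohrer and D.~Yang, Nucl. Phys. B {\bf 774}, 64
(2007), hep-ph/0612290.
\bibitem{chai} J.~Chai, S.~Cheng, F.-Q.~Hu, Y.~Li, J.-Y.~Shen and D.-C.~Yan,
arXiv:2607.22093.
\bibitem{bbjlr} B.~Bhattacharya, M.~Bouchard, A.~Jean, D.~London and I.~Ray,
arXiv:2607.27202.
\bibitem{ghm} P.~Gambino, U.~Haisch and M.~Misiak, Phys. Rev. Lett. {\bf 94},
061803 (2005).
\bibitem{tp} G.~Valencia, Phys. Rev. D {\bf 39}, 3339 (1989); A.~Datta and
D.~London, Int. J. Mod. Phys. A {\bf 19}, 2505 (2004); M.~Gronau and
J.~L.~Rosner, Phys. Rev. D {\bf 84}, 096013 (2011).
\bibitem{ewp} M.~Neubert and J.~L.~Rosner, Phys. Lett. B {\bf 441}, 403 (1998);
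A.~J.~Buras and R.~Fleischer, Eur. Phys. J. C {\bf 11}, 93 (1999); M.~Gronau,
D.~Pirjol and T.-M.~Yan, Phys. Rev. D {\bf 60}, 034021 (1999).
\bibitem{bb} S.~W.~Bosch and G.~Buchalla, Nucl. Phys. B {\bf 621}, 459 (2002),
hep-ph/0106081, Eqs.~(42) and (55); see also M.~Beneke, T.~Feldmann and
D.~Seidel, Nucl. Phys. B {\bf 612}, 25 (2001).
\bibitem{bbk} M.~Bartsch, G.~Buchalla and C.~Kraus, arXiv:0810.0249.
\bibitem{bsz} A.~Bharucha, D.~M.~Straub and R.~Zwicky, JHEP {\bf 08}, 098
(2016).
\bibitem{flnq} A.~F.~Falk, Z.~Ligeti, Y.~Nir and H.~Quinn, Phys. Rev. D
{\bf 69}, 011502 (2004).
\bibitem{gz} M.~Gronau and J.~Zupan, Phys. Rev. D {\bf 71}, 074017 (2005).
\bibitem{bjz} P.~Ball, G.~W.~Jones and R.~Zwicky, Phys. Rev. D {\bf 75}, 054004
(2007).
\bibitem{kstg} Belle II Collaboration, arXiv:2411.10127.
\end{thebibliography}

\end{document}
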